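\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ag}{\mathsf{Ag}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Pub}{\mathsf{Pub}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\fw}[1]{\langle #1\rangle}
\newcommand{\bw}[1]{\langle #1\rangle^{-}}
\newcommand{\dead}{\mathsf{dead}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\flag}{\mathsf{flag}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Thin}{\mathsf{Thin}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Same}{\mathsf{Same}}
\newcommand{\Pick}{\mathsf{Pick}}
\newcommand{\Grow}{\mathsf{Grow}}
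\newcommand{\Solo}{\mathsf{Solo}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\thr}{\mathrm{th}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\eqc}{^{\mathrm{eq}}}

\begin{document}

\title{Adjoints in Dynamic Epistemic Logic:\\ either the $\mu$-Calculus or Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Display calculi for dynamic epistemic logic give every modality an adjoint, which is interpreted on the final coalgebra. The adjoint of an action expresses its strongest postcondition. We determine the expressive power of the language with adjoints for every signature of serial actions that includes public announcements. Only two cases occur. If no action frame contains a \emph{fork}, the language is exactly as expressive as the modal $\mu$-calculus, and it is decidable. If some frame contains a fork, the language defines every bisimulation-invariant property over finitely many atoms that is definable in set theory. A private announcement which an outsider suspects is enough for this. Validity is then as hard as truth in the universe of sets, and no definable calculus, finitary or infinitary, is sound and complete. On multi-agent S5 models, too, public announcements give a decidable logic and general epistemic actions give one as hard as set theory.

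\noindent{\em Math.\ Subject Class.\ 2020:} 03B42, 03B45, 03B25, 03D35, 03F03.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Motivation.}
An epistemic action $\alpha$ can be read in two directions. The formula $\fw\alpha A$ describes the situations in which $\alpha$ can be executed and brings about $A$. This direction is well understood: in the logic of epistemic actions and knowledge (EAK) of Baltag, Moss and Solecki \cite{BMS}, reduction axioms rewrite $\fw\alpha A$ as a formula of basic modal logic. The converse formula $\bw\alpha A$ describes the situations which can result from executing $\alpha$ where $A$ holds. It is the strongest postcondition of $A$ under $\alpha$, and $\bw\alpha$ is left adjoint to $[\alpha]$.

The second reading is forced on us by structural proof theory, since the display postulates of Belnap \cite{Belnap} require adjoints. The calculi for EAK of Frittella, Greco, Kurz, Palmigiano and Sikimi\'c \cite{GAV,Multi} accordingly have an adjoint for each agent and each action. In the multi-type Dynamic Calculus of \cite{Multi}, the adjoints are ordinary logical connectives. These authors interpret them on the final coalgebra, where an action is a partial function and so has a converse. Their completeness and conservativity theorems, however, concern the formulas of EAK, in which no adjoint occurs. Two questions remain. What can the full language say? Can any calculus capture its validities?

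\paragraph{Contribution.}
We answer both questions. An action frame has a \emph{fork} if some agent considers two events possible which do not have the same successors (Definition \ref{def:fork}). Fix any set of serial action frames which includes that of public announcements.
\begin{enumerate}
\item If there is no fork, the language with adjoints has exactly the expressive power of the modal $\mu$-calculus (Theorem \ref{thm:mu}). It is decidable, though not in elementary time. Thus the $\mu$-calculus is what one obtains by closing modal logic under the preconditions and postconditions of public announcements.
\item If there is a fork, the language defines every class of pointed models which depends on finitely many atoms, is closed under bisimilarity, and is definable in the first-order language of set theory (Theorem \ref{thm:sets}). When the set of atoms is finite, these are exactly the classes it defines. No definable proof system is sound and complete for it (Corollary \ref{cor:nocalculus}).
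\item On models with equivalence relations, public announcement logic with adjoints is decidable for any finite number of agents. With two agents, adding one action frame with five events makes validity as hard as set-theoretic truth (Theorem \ref{thm:S5}).
\end{enumerate}
The language has no primitive fixed points, iteration, common knowledge or quantifiers, and all preconditions are basic modal formulas. Its strength has two sources. Undoing an announcement guesses the deleted worlds, and these can serve as marks on the surviving ones. A fork makes two distinguishable copies of one world, so undoing it tests two worlds for bisimilarity.

\paragraph{Structure of the paper.}
Section \ref{sec:prelim} fixes the semantics and states the results we borrow. Section \ref{sec:marks} proves a metatheorem which translates a logic with quantifiers over marks into public announcements and their adjoints. Sections \ref{sec:mu} and \ref{sec:sets} treat the two cases of the dichotomy, and Section \ref{sec:S5} treats S5 models. Section \ref{sec:concl} discusses earlier work and open questions. The appendix contains the non-elementary lower bound and the version for finite models.

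\section{Preliminaries}\label{sec:prelim}

We recall models and actions in \ref{ssec:models}, and the semantics of the adjoints in \ref{ssec:adjoints}. Forks are defined in \ref{ssec:forks}, and the facts we need on the $\mu$-calculus are stated in \ref{ssec:mu}.

\subsection{Models and epistemic actions}\label{ssec:models}

Fix a finite nonempty set $\Ag$ of agents, a nonempty finite or countable set $\At$ of atoms, and an atom $p\in\At$. The \emph{static} formulas are those of basic modal logic with a diamond $\fw a$ for each $a\in\Ag$. We write $\Diamond A$ for $\bigvee_a\fw aA$, and $\Box$ for its dual.

A \emph{model} is a Kripke model $(W,(R_a)_{a\in\Ag},V)$ with a distinguished world, its \emph{root}. We write $M\models A$ for truth at the root, and we ignore worlds which are unreachable from the root. We write $M\sim_PN$ if the roots are bisimilar with respect to the letters in $P$, and omit $P$ when all letters are meant. Every model is bisimilar to a \emph{tree}, namely its unravelling. In a tree, each node other than the root is the $a$-child of a unique node for a unique $a$.

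If $M\models A$, then $M|A$ is the submodel on the worlds satisfying $A$. The relativization $B^A$ of a static formula $B$ holds at an $A$-world of $M$ iff $B$ holds there in $M|A$.

An \emph{action frame} is a finite set $E$ of events with a set $E_a(f)\subseteq E$ of $a$-successors for each event $f$ and agent $a$. It is \emph{serial} if all these sets are nonempty. An \emph{action} $\alpha$ consists of a frame, a designated event $e$, and a precondition $\Pre(f)$ for each event $f$. We take preconditions to be static, which by the reduction axioms covers all actions of EAK. If $M\models\Pre(e)$, then $\alpha$ is \emph{executable} in $M$. The worlds of the update $M^\alpha$ are then the pairs $(w,f)$ such that $w$ satisfies $\Pre(f)$. Such a pair has the valuation of $w$, and
\[
(w,f)\,R_a\,(w',f')\quad\text{iff}\quad wR_aw'\text{ and }f'\in E_a(f).
\]
The root of $M^\alpha$ is the root of $M$ paired with $e$. The \emph{public announcement} $!A$ is the action on the serial one-event frame with precondition $A$. Its update is $M|A$.

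\subsection{The final coalgebra and the adjoints}\label{ssec:adjoints}

The \emph{type} of a world is its $\At$-bisimilarity class, represented as a set by Scott's trick. The types form a proper class $Z$, the final coalgebra \cite{Aczel}. A type $z$ has a valuation $v(z)\subseteq\At$ and a set of $a$-successors in $Z$ for each $a$. Every choice of these data is realized by exactly one type.

Each action induces a partial function on $Z$. The adjoint modalities of \cite[Section 5]{Multi} are the diamonds of the converses of these functions and of the successor relations. In terms of models:
\[
\begin{array}{lcl}
M\models\fw\alpha A&\text{iff}&\alpha\text{ is executable in }M\text{ and }M^\alpha\models A;\\
M\models\bw\alpha A&\text{iff}&N^\alpha\sim M\text{ for some }N\models A\text{ in which }\alpha\text{ is executable};\\
M\models\bw aA&\text{iff}&\text{the root of some }N\models A\text{ has an }a\text{-successor bisimilar to }M.
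\end{array}
\]
By induction, the class of models of each formula is closed under bisimilarity and is defined by a parameter-free formula of set theory. We work in ZFC, and statements about all formulas are to be read as schemes.

\subsection{Signatures and forks}\label{ssec:forks}

A \emph{signature} $\Sigma$ is a set of serial action frames which contains the one-event frame. The least signature is $\Pub$. The language $\LL(\Sigma)$ is given by
\[
A::=p'\mid\neg A\mid A\wedge A\mid\fw aA\mid\bw aA\mid\fw\alpha A\mid\bw\alpha A,
\]
where $p'\in\At$, $a\in\Ag$, and $\alpha$ is any action on a frame in $\Sigma$. A formula is \emph{rooted} if it is built from static formulas by Boolean connectives, $\fw\alpha$ and $\bw\alpha$ only.

\begin{definition}\label{def:fork}
A \emph{fork} in an action frame consists of events $e,f,g,h$ and agents $a,b$, not necessarily distinct, such that
\[
f,g\in E_a(e)\qquad\text{and}\qquad h\in E_b(f)\setminus E_b(g).
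\]
A signature is \emph{forked} if one of its frames has a fork, and \emph{fork-free} otherwise.
\end{definition}

Public announcements and completely private announcements have no fork, since all their successor sets are singletons. A frame of equivalence relations has a fork iff two agents have different relations. The simplest example is a private announcement with suspicion: there are two events, which the insider can tell apart and the outsider cannot.

\subsection{The modal $\mu$-calculus}\label{ssec:mu}

We write $\Diamond^*A$ for $\mu q.(A\vee\Diamond q)$, and $\Box^*$ for its dual. The $\mu$-calculus is closed under relativization, and its satisfiability problem is decidable.

A \emph{$\mu$-automaton} over a finite set $P$ of letters has finitely many states, an initial state, a parity condition, and a set of transitions $(s,c,(B_a)_{a\in\Ag})$. Here $s$ is a state, $c\subseteq P$, and each $B_a$ is a set of states. A \emph{run from $s$} on a tree labels each node with one state, and the root with $s$, subject to two conditions. At each node, its state, its letters in $P$, and the sets of states on its $a$-children form a transition. Every infinite path satisfies the parity condition. A model is \emph{accepted} if it is bisimilar to a tree which has a run from the initial state. This agrees with the usual definition by a game, as one sees by unfolding a winning strategy.

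\begin{fact}[Janin and Walukiewicz \cite{JW95}]\label{fact:aut}
There are effective translations, in both directions, between $\mu$-formulas and equivalent $\mu$-automata.
\end{fact}

\begin{fact}[Janin and Walukiewicz \cite{JW96}]\label{fact:mso}
From a monadic second-order sentence which is bisimulation-invariant on trees, one can compute a $\mu$-formula equivalent to it on trees.
\end{fact}

\section{A logic of marks, and a translation metatheorem}\label{sec:marks}

Epistemic actions never change the atoms of a world. This section shows that the adjoints nevertheless give us as many rewritable letters as we wish.

\subsection{Marked formulas}

Take an infinite supply of new letters, called \emph{marks}. A \emph{marked model} interprets both atoms and marks. The type and the valuation of a world still refer to atoms only. \emph{Marked formulas} are given by
\[
\varphi::=\lambda\mid\neg\varphi\mid\varphi\wedge\varphi\mid\fw{!\lambda}\varphi\mid\exists q\,\varphi\mid\Ext\,o\,\varphi\mid\Thin,
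\]
where $\lambda$ is a static formula over atoms and marks, and $q,o$ are marks. The new constructs have the following meaning.
\begin{itemize}
\item $M\models\exists q\,\varphi$ iff some $M'\models\varphi$ is bisimilar to $M$ in all letters but $q$.
\item $M\models\Ext\,o\,\varphi$ iff there is some $M'\models o\wedge\varphi$ such that $M'|o$ is bisimilar to $M$ in all letters but $o$, and the worlds outside $o$ have no marks and no $o$-successors.
\item $M\models\Thin$ iff every reachable world satisfies $\Box p\vee\Box\neg p$.
\end{itemize}
So $\exists q$ is a bisimulation quantifier, while $\Ext\,o$ adds new worlds and marks the original ones with $o$. Marked formulas are invariant under bisimilarity. We may therefore assume, whenever convenient, that a given model or a witness is a tree.

An \emph{interpretation} $I$ consists of static formulas $\delta$ and $\theta_q$ over $\At$, with one $\theta_q$ for each mark $q$, almost all of them $\bot$. If $N\models\delta$, then $N^I$ is the model $N|\delta$ in which $q$ marks the worlds that satisfy $\theta_q$ in $N$. We code marks by attaching dead ends to worlds, and use the abbreviations
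\[
\dead:=\Box\bot,\qquad\flag:=\dead\wedge\neg p,\qquad\old:=\Diamond(\dead\wedge p),\qquad A\dn:=\old\wedge A^{\old}.
\]
A \emph{$p$-leaf} is a dead end with valuation $\{p\}$. A \emph{blank leaf} is a dead end with empty valuation.

\subsection{The metatheorem}

\begin{theorem}\label{thm:meta}
From a marked formula $\varphi$ and an interpretation $I$ one can compute a rooted formula $\varphi^I\in\LL(\Pub)$ such that, for all $N\models\delta$,
\[
N\models\varphi^I\quad\text{iff}\quad N^I\models\varphi.
\]
\end{theorem}

\begin{proof}
We use induction on $\varphi$, for all $I$ at once. The static formula $\lambda^I$ is obtained by relativizing the modalities of $\lambda$ to $\delta$ and replacing each $q$ by $\theta_q$. The Boolean cases are immediate. Put $(\fw{!\lambda}\varphi)^I:=\lambda^I\wedge\varphi^J$, where $J$ is $I$ with $\delta\wedge\lambda^I$ in place of $\delta$.

If a static formula $\chi$ is preserved under submodels, then
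\begin{equation}\label{eq:universal}
\bw{!\chi}\top\quad\text{is equivalent to}\quad\Box^*\chi.
\end{equation}
Indeed, $\chi$ holds throughout any model of the form $N|\chi$, and $M\models\Box^*\chi$ implies $M|\chi\sim M$. So we can put $\Thin^I:=\fw{!\delta}\bw{!(\Box p\vee\Box\neg p)}\top$.

The two quantifiers need a lifting construction. Let $B$ be a bisimulation between $N^I$ and a marked model $M$, with respect to a set of letters which includes $\At$. The model $N_B$ consists of the pairs in $B$ and a copy of $N$. Its root is the pair of roots, and a pair $(x,y)$ has the atoms of $x$. Besides the edges of the copy of $N$, there is an $a$-edge
\begin{itemize}
\item from $(x,y)$ to $(x',y')\in B$ whenever $xR_ax'$ and $yR_ay'$;
\item from $(x,y)$ to the copy of $x'$ whenever $xR_ax'$ and $x'$ does not satisfy $\delta$.
\end{itemize}
The projection of $N_B$ to $N$ is a bisimulation. Hence $N_B\sim N$, and all reachable worlds of $(N_B)^I$ are pairs. On these, the second projection is a bisimulation with $M$ for the same letters as $B$.

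\medskip\noindent\emph{The case $\exists q\,\varphi$.} Let $J$ have domain formula $\delta\dn$, interpret $q$ by $\Diamond\flag$, and interpret every other mark $q'$ by $\theta_{q'}\dn$. Put $(\exists q\,\varphi)^I:=\bw{!\old}\varphi^J$.

If $N'|\old\sim N$, then $N'^J$ is bisimilar to $N^I$ in all letters but $q$. This gives the direction from left to right. Conversely, let $M\models\varphi$ be bisimilar to $N^I$ in all letters but $q$, by the bisimulation $B$. Form $N'$ from $N_B$ by attaching a $p$-leaf to every world, and a blank leaf to every pair $(x,y)$ such that $y$ is marked $q$. The new leaves are the only dead ends of $N'$. So $N'|\old=N_B\sim N$ and $N'^J\sim M$.

\medskip\noindent\emph{The case $\Ext\,o\,\varphi$.} Let $J$ have domain formula
\[
\delta\dn\vee(\neg\old\wedge\neg\dead\wedge\Box\neg\old),
\]
interpret $o$ by $\old$, and interpret every other mark $q$ by $\theta_q\dn$. Again the translation is $\bw{!\old}\varphi^J$.

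If $N'|\old\sim N$ and $N'\models\varphi^J$, then $N'^J$ is a witness for $N^I\models\Ext\,o\,\varphi$. Conversely, let $M'$ be a witness, and let $B$ be the bisimulation between $N^I$ and $M'|o$. Add to $N_B$ the worlds of $M'$ outside $o$, with the edges among them. For each such world $y'$, add an $a$-edge from $(x,y)$ to $y'$ whenever $yR_ay'$. Attach a $p$-leaf to every world of $N_B$ and a blank leaf to every added world. The resulting model $N'$ satisfies $N'|\old=N_B$ and $N'^J\sim M'$.
\end{proof}

Taking $\delta=\top$ and all $\theta_q=\bot$, we see that every marked formula is equivalent, on unmarked models, to a rooted formula of $\LL(\Pub)$.

\subsection{Fixed points}

From now on, the marks bound in an abbreviation are chosen fresh.

\begin{proposition}\label{prop:mu}
Every $\mu$-formula over atoms and marks is effectively equivalent to a marked formula.
\end{proposition}

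\begin{proof}
We first show that, for static $\lambda$, the formula $\Diamond^*\lambda$ is equivalent to
\[
\exists s\,\Ext\,o\,\big\langle\,!\big(o\to s\wedge(\Diamond\neg o\to\lambda^o)\big)\big\rangle\big(\fw{!o}\Thin\wedge\neg\Thin\big).
\]
Suppose that a node $t$ of a tree satisfies $\lambda$. Mark the path from the root to $t$ with $s$, and add a $p$-leaf and a blank leaf below $t$. The announcement leaves only this path and the two leaves. The path satisfies $\Thin$, and the path with the leaves does not.

Conversely, suppose that the displayed formula holds. After the announcement, some world outside $o$ is reachable, since otherwise $\fw{!o}\Thin$ and $\Thin$ would agree. Take a shortest path to such a world. Its last $o$-world has survived the announcement, so it satisfied $\lambda^o$. It is reachable through $o$-worlds, so the original model satisfies $\Diamond^*\lambda$.

Next, for each $\mu$-formula $\varphi$ and mark $k$, we build a marked formula $\Def(k,\varphi)$ equivalent to $\Box^*(k\leftrightarrow\varphi)$. For a letter $\varphi$ this has just been done. If $\varphi$ is $\circ(\varphi_1,\dots,\varphi_n)$ for a Boolean or modal connective $\circ$, take
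\[
\exists k_1\cdots\exists k_n\Big(\bigwedge_i\Def(k_i,\varphi_i)\wedge\Box^*\big(k\leftrightarrow\circ(k_1,\dots,k_n)\big)\Big).
\]
For $\mu q.\varphi$, take
\[
\Def(k,\varphi[k/q])\wedge\forall k'\big(\Def(k',\varphi[k'/q])\to\Box^*(k\to k')\big).
\]
If $k$ is the least fixed point, it remains so in every bisimilar model, and this formula holds. Conversely, the first conjunct makes $k$ a fixed point, and choosing for $k'$ the least one shows that $k$ is least. Finally, $\varphi$ is equivalent to $\exists k\,(\Def(k,\varphi)\wedge k)$.
\end{proof}

In what follows we use $\mu$-formulas freely as marked formulas. If they contain no marks, we also use them as rooted formulas of $\LL(\Pub)$.

\section{Fork-free signatures and the $\mu$-calculus}\label{sec:mu}

We now show that, without forks, the adjoints do not lead out of the $\mu$-calculus. For a $\mu$-formula $\varphi$ and a mark $k$, let $\Res_k(\varphi)$ be the class of models $M$ such that $N|k\sim_\At M$ for some marked model $N\models k\wedge\varphi$.

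\begin{lemma}\label{lem:res}
The class $\Res_k(\varphi)$ is effectively definable in the $\mu$-calculus. If $\varphi$ contains no marks, the same is true of the class of models of $\bw a\varphi$.
\end{lemma}

\begin{proof}
Take a $\mu$-automaton for $\varphi$ whose letters include $k$. Call a state \emph{discardable} if there is a run from it on some tree whose root is not marked $k$. This is decidable. Keep the states, the initial state and the parity condition. The new transitions are the triples $(s,c\cap\At,(B'_a)_a)$ for which there is an old transition $(s,c,(B_a)_a)$ such that $k\in c$ and, for each $a$, we have $B'_a\subseteq B_a$ and all states in $B_a\setminus B'_a$ are discardable.

An old run on a tree $N\models k$ restricts to a new run on $N|k$. Conversely, take a new run on a tree $T$. At each node choose a corresponding old transition, and put its marks on the node. For each state in $B_a\setminus B'_a$, graft on, as an $a$-child, a tree which witnesses that the state is discardable. We obtain a tree $N$ with $N|k=T$. It has an old run, because every infinite path either stays in $T$ or eventually stays in one grafted tree. So the new automaton accepts $\Res_k(\varphi)$.

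For the second claim, consider those transitions $(s_0,c,(B_b)_b)$ from the initial state such that every state in every $B_b$ has a run on some tree. A model satisfies $\bw a\varphi$ iff it is accepted from a state in the set $B_a$ of one of these transitions. Both claims now follow from Fact \ref{fact:aut}.
\end{proof}

\begin{theorem}\label{thm:mu}
If $\Sigma$ is fork-free, there are effective truth-preserving translations in both directions between $\LL(\Sigma)$ and the modal $\mu$-calculus. In particular, validity of formulas of $\LL(\Sigma)$ is decidable.
\end{theorem}

\begin{proof}
One direction is given by Theorem \ref{thm:meta} and Proposition \ref{prop:mu}. For the other, by induction and Lemma \ref{lem:res}, it remains to express $\fw\alpha A$ and $\bw\alpha A$ when $A$ is a $\mu$-formula.

Order the events of $\alpha$, and let $\alpha$ be executable in a tree $N$. We assign events $e(t)$ to some nodes $t$, from the root down. The root gets the designated event. If $t$ has an event and $t'$ is a $b$-child of $t$, then $t'$ gets the first event in $E_b(e(t))$ whose precondition it satisfies, if there is one. Let $k$ mark the nodes which get an event.

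Relate a world $(t,f)$ of $N^\alpha$ to the node $t$ if $t$ is marked $k$ and $E_b(f)=E_b(e(t))$ for all $b$. This is a bisimulation between $N^\alpha$ and $N|k$. Indeed, let $(t',f')$ be a $b$-successor of such a world $(t,f)$. Then $t'$ gets an event, and both $f'$ and $e(t')$ lie in $E_b(e(t))$. As there is no fork, these two events have the same successors. Conversely, a $b$-child $t'$ of $t$ which is marked $k$ is matched by $(t',e(t'))$.

Record the assignment with one mark for each event. A $\mu$-formula $\rho$ can say that $\alpha$ is executable and that these marks and $k$ are placed as described. Then $\bw\alpha A$ defines the class $\Res_k(\rho\wedge A)$. For a fresh mark $k'$, the formula $\fw\alpha A$ defines the class $\Res_{k'}(\Box^*k'\wedge\rho\wedge A^k)$. Lemma \ref{lem:res} applies to both.
\end{proof}

\section{Forked signatures and set theory}\label{sec:sets}

Throughout this section, $\Sigma$ contains a frame with a fork $e,f,g,h,a,b$. In \ref{ssec:eq} we obtain from it a test for bisimilarity. In \ref{ssec:paths} we use the test to simulate a logic which quantifies over arbitrary relations. In \ref{ssec:labels} we use these relations to label worlds with sets.

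\subsection{Testing bisimilarity}\label{ssec:eq}

Add to the marked formulas a new atomic formula $\Eq(q)$ for each mark $q$. It holds iff the $a$-successors of the root which are marked $q$ realize the same set of types as those which are not marked $q$.

\begin{lemma}\label{lem:eq}
Theorem \ref{thm:meta} holds for marked formulas with $\Eq$, with $\LL(\Sigma)$ in place of $\LL(\Pub)$.
\end{lemma}

\begin{proof}
Only the new base case needs an argument. Let $\alpha$ be the action on the forked frame with designated event $e$, with $\Pre(h)=\top$, and with all other preconditions equal to $\neg\flag$. Put
\begin{align*}
\Gamma&:=[a]\big(\delta\dn\to(\theta_q\dn\leftrightarrow\fw b\flag)\big),\\
\Delta&:=\Box^*(\dead\vee\old)\wedge[a](\dead\vee\fw b\flag),\\
\Eq(q)^I&:=\bw{!\old}\big(\Gamma\wedge\fw{!(\delta\dn\vee\dead)}\bw\alpha\Delta\big).
\end{align*}
Call a world \emph{live} if it is not a dead end, and \emph{flagged} if it satisfies $\fw b\flag$. The \emph{core} of a live world is its type in the submodel of live worlds. A model is \emph{balanced} if the flagged and the unflagged live $a$-successors of its root have the same sets of cores. This property is invariant under bisimilarity.

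Suppose that $N'\models\Gamma$ and $N'|\old\sim N$, and let $N''=N'|(\delta\dn\vee\dead)$. The live worlds of $N''$ are exactly the $\delta\dn$-worlds of $N'$, since each of these keeps a dead successor. By $\Gamma$, the flags on the live $a$-successors of the root record the mark $q$. Hence
\begin{equation}\label{eq:balanced}
N''\text{ is balanced}\quad\text{iff}\quad N^I\models\Eq(q).
\end{equation}

Assume $N\models\Eq(q)^I$. Then some such $N''$ is bisimilar to $L^\alpha$ for a model $L\models\Delta$. In $L$, the live worlds and the dead $p$-worlds satisfy all preconditions. Every live world has a dead $p$-successor, so by seriality all its copies in $L^\alpha$ are live. By seriality again, the projection from the live part of $L^\alpha$ to that of $L$ is a bisimulation. Thus all copies of a live world have the same core. Now let $x$ be any live $a$-successor of the root of $L$. It is flagged. Its copy $(x,f)$ is flagged because $h\in E_b(f)$, and its copy $(x,g)$ is not because $h\notin E_b(g)$. So $L^\alpha$ is balanced, and $N^I\models\Eq(q)$ by \eqref{eq:balanced}.

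Conversely, assume $N^I\models\Eq(q)$, where $N$ is a tree. Form $N'$ by attaching, along $b$-edges, a $p$-leaf to every node and a blank leaf to every $a$-child of the root which satisfies $\theta_q$. Then $N'\models\Gamma$ and $N'|\old=N$. Let $L$ be $N''$ without the unflagged live $a$-children of the root. Then $L\models\Delta$, and we show that $L^\alpha\sim N''$.

By seriality, a subtree without blank leaves is unchanged by the update, up to bisimilarity, whichever event it is paired with. Let $x$ be a flagged $a$-child of the root, and let $x^-$ be its subtree with the blank leaf removed. The copy $(x,f')$ is bisimilar to $x$ if $h\in E_b(f')$, and to $x^-$ otherwise. Both cases occur for $f'\in E_a(e)$. So the update just adds the trees $x^-$ as $a$-children of the root. By $\Eq(q)$, these are, up to bisimilarity, exactly the children we removed.
\end{proof}

\subsection{A logic of paths and relations}\label{ssec:paths}

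Fix $z\in Z$. A \emph{path of $z$} is a sequence $\sigma=(z_0,c_1,z_1,\dots,c_m,z_m)$ in which $z_0=z$ and each $z_i$ is a $c_i$-successor of $z_{i-1}$. Its \emph{thread} $\thr(\sigma)\in Z$ is obtained by keeping only the path and everything below its end. Formally, $\thr(z_m)=z_m$, and $\thr(z_0,c_1,z_1,\dots,z_m)$ is the type with valuation $v(z_0)$ whose only edge is a $c_1$-edge to $\thr(z_1,\dots,z_m)$. A \emph{name} is a type with valuation $v(z)$ and exactly one edge. The thread of a path of $z$ of positive length is a name.

\begin{definition}
\emph{Path logic} has variables $\sigma,\tau$ for paths of $z$, variables $n$ for names, and variables $R$ for sets of pairs of names. The constant $\varepsilon$ denotes the path of length $0$. The atomic formulas are
\[
\lambda(\sigma),\qquad\thr(\sigma)=n,\qquad n=n',\qquad R(n,n'),
\]
where $\lambda$ is static over $\At$, and $\lambda(\sigma)$ says that the end of $\sigma$ satisfies $\lambda$. Formulas are closed under the Boolean connectives, under $\exists\sigma$, $\exists n$ and $\exists R$, and under $\exists\tau\succ_c\sigma$. The last quantifier ranges over the extensions of $\sigma$ by one $c$-step.
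\end{definition}

Consider the following marked formulas:
\begin{align*}
\mathsf{One}&:=\forall q\,\big(\fw aq\wedge\fw a\neg q\to\Eq(q)\big)\wedge\fw a\top\wedge\textstyle\bigwedge_{c\neq a}[c]\bot,\\
\mathsf{Flat}&:=\exists s\,\big(s\wedge\Box s\wedge\Box\Box\neg s\wedge\fw{!s}\mathsf{One}\big).
\end{align*}
Both say that the root has $a$-successors and no other successors. In addition, $\mathsf{One}$ says that these all have the same type, and $\mathsf{Flat}$ says that they all have the same valuation. Let $\Solo$ be the rooted formula of $\LL(\Sigma)$ equivalent to $\mathsf{One}$.

\begin{proposition}\label{prop:paths}
From a sentence $\Phi$ of path logic one can compute a rooted formula $\Phi^\flat\in\LL(\Sigma)$ with the following property. If $N\models\Solo$ and the successors of its root have type $z$, then $N\models\Phi^\flat$ iff $z\models\Phi$. Consequently, $\bw a(\Solo\wedge\Phi^\flat)$ defines the class of types which satisfy $\Phi$.
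\end{proposition}

\begin{proof}
By Lemma \ref{lem:eq}, it suffices to find a marked formula. In a marked tree, the subtree at a child of the root is a \emph{branch}. The \emph{route} of a node $t$ other than the root is the sequence of types and agents from the top of its branch down to $t$. The thread of $t$ is the thread of its route.

We use path variables, name variables and $\varepsilon$ as marks, and we take two marks $R_1,R_2$ for each relation variable $R$. A marked tree \emph{represents} $z$ and an assignment to finitely many variables if the following hold.
\begin{enumerate}
\item The root has only $a$-children, and they all have valuation $v(z)$.
\item For $\varepsilon$ and for each path variable $\sigma$, some node has that mark, the root does not, and the route of every such node is the path denoted.
\item For each name variable $n$, some node is marked $n$, and every such node has depth $2$ and has the value of $n$ as its thread.
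\item The value of each relation variable $R$ is the set of pairs (thread of $t_1$, thread of $t_2$), where $t_1,t_2$ have depth $2$, have the same parent, and are marked $R_1$ and $R_2$ respectively.
\end{enumerate}
These conditions are preserved by bisimulations which respect the atoms and the marks concerned. They are also preserved by adding unmarked $a$-branches whose top has valuation $v(z)$. We define marked formulas $\Phi'$ such that a representing tree satisfies $\Phi'$ iff $\Phi$ holds at $z$ under the assignment. Bound variables are assumed to be fresh, and the Boolean cases are immediate.

\medskip\noindent\emph{Comparing threads.} Call a mark $x$ \emph{sharp} if it occurs, but not at the root, and all $x$-nodes have the same depth and the same thread. The routes of the $x$-nodes then agree in their agents, their valuations and their last type. So if a branch contains an $x$-node and we prune it to the nodes above, equal to or below an $x$-node, the type of the result is that thread.

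For sharp $x,y$, let $r$ be the formula $(q\wedge x)\vee(\neg q\wedge y)$, and put
\begin{align*}
\Same(x,y):=\exists q\,\exists s\,\exists k\,\big(\;&\Box(\Box^*q\vee\Box^*\neg q)\wedge\Diamond(q\wedge\Diamond^*x)\wedge\Diamond(\neg q\wedge\Diamond^*y)\\
{}\wedge{}&\neg s\wedge\Box^*(s\to\Box s)\wedge\Box^*(\neg s\to\Box(s\leftrightarrow r))\\
{}\wedge{}&\Box^*(k\leftrightarrow\Diamond^*s)\wedge\fw{!k}\Eq(q)\;\big).
\end{align*}
The first line divides the branches into two groups, with an $x$-node in the first group and a $y$-node in the second. It can always be satisfied by doubling every branch. The second line makes $s$ the set of nodes at or below an $r$-node. The restriction to $k$ thus prunes the first group to the thread of $x$, and the second to the thread of $y$. So $\Same(x,y)$ holds iff the two threads are equal.

\medskip\noindent\emph{Atomic formulas.} We translate $\lambda(\sigma)$ by $\Box^*(\sigma\to\lambda)$, and the two kinds of equation by $\Same(\sigma,n)$ and $\Same(n,n')$. Write $\forall x\sqsubseteq y\;\varphi$ for $\forall x\,(\Diamond^*x\wedge\Box^*(x\to y)\to\varphi)$. We translate $R(n_1,n_2)$ by
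\[
\exists y_1\exists y_2\Big(\Diamond\big(\Diamond(y_1\wedge R_1)\wedge\Diamond(y_2\wedge R_2)\big)\wedge\bigwedge_{i=1,2}\forall x\sqsubseteq y_i\;\Same(x,n_i)\Big).
\]
If $t_1,t_2$ witness $R(n_1,n_2)$, let $y_i$ mark $t_i$ alone. In any bisimilar tree, all $y_i$-nodes have the route of $t_i$, so the formula holds. Conversely, the first conjunct provides nodes $t_1,t_2$ as in condition 4. Letting $x$ mark $t_i$ alone shows that the thread of $t_i$ is the value of $n_i$.

\medskip\noindent\emph{Quantifiers.} Each of the following formulas restricts $y$ to a certain set of \emph{admissible} nodes:
\begin{align*}
\gamma_\varepsilon&:=\neg y\wedge\Box(\neg\varepsilon\to\Box^*\neg y)&&\text{(at or below an $\varepsilon$-node)},\\
\gamma_{\sigma,c}&:=\neg y\wedge\Box^*\big((\fw cy\to\sigma)\wedge\textstyle\bigwedge_{d\neq c}[d]\neg y\big)&&\text{($c$-children of $\sigma$-nodes)},\\
\gamma_2&:=\neg y\wedge\Box\neg y\wedge\Box\Box\Box\Box^*\neg y&&\text{(at depth 2)}.
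\end{align*}
For any of them, put $\Pick_\gamma\,x\;\varphi:=\exists y\,(\Diamond^*y\wedge\gamma\wedge\forall x\sqsubseteq y\;\varphi)$. By the induction hypothesis, $\Pick_\gamma\,x\;\Phi'$ says that $\Phi$ holds when $x$ denotes the route (or, for a name variable, the thread) of some admissible node. Indeed, given such a node, let $y$ mark it alone. Then every $x\sqsubseteq y$ in every bisimilar tree represents the same value. Conversely, given $y$, let $x$ mark a single $y$-node.

Let $\Grow\,\varphi:=\Ext\,o\,(\Box(o\to\Box^*o)\wedge\mathsf{Flat}\wedge\varphi)$. This says that $\varphi$ holds after adding some set of unmarked $a$-branches whose top has valuation $v(z)$. Now define
\begin{align*}
(\exists\sigma\,\Phi)'&:=\Pick_{\gamma_\varepsilon}\,\sigma\;\Phi',&
(\exists n\,\Phi)'&:=\Grow\,\Pick_{\gamma_2}\,n\;\Phi',\\
(\exists\tau\succ_c\sigma\;\Phi)'&:=\Pick_{\gamma_{\sigma,c}}\,\tau\;\Phi',&
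(\exists R\,\Phi)'&:=\Grow\,\exists R_1\exists R_2\;\Phi'.
\end{align*}
In the two clauses on the left, the routes of the admissible nodes are exactly the paths over which the quantifier ranges. The thread of a node of depth $2$ is always a name, and any name can be obtained by adding it as a branch. Finally, any placement of $R_1,R_2$ represents a set of pairs of names. Any such set can be obtained by adding one branch for each pair $(n_1,n_2)$. The top of this branch has the edge of $n_1$ and the edge of $n_2$, whose ends are marked $R_1$ and $R_2$.

This completes the induction. For a sentence $\Phi$, the required marked formula is $\exists\varepsilon\,(\neg\varepsilon\wedge\Box(\varepsilon\wedge\Box\Box^*\neg\varepsilon)\wedge\Phi')$.
\end{proof}

\subsection{Sets as labels}\label{ssec:labels}

The \emph{picture} $\widehat u$ of a set $u$ is the type with empty valuation whose only successors are the $a$-successors $\widehat{u'}$ for $u'\in u$. By $\in$-induction, distinct sets have distinct pictures. So every set can be mapped injectively into the class of names.

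\begin{lemma}\label{lem:sets}
At every type $z$, and by the same formulas, path logic interprets the universe $(V,\in)$ of sets.
\end{lemma}

\begin{proof}
A \emph{code} is a pair $(R,n)$ with $R$ well-founded. It denotes the set $\pi_R(n)=\{\pi_R(m):R(m,n)\}$. Every set $u$ has a code, obtained by copying the membership relation on the transitive closure of $\{u\}$. Well-foundedness is expressible, since the diagonals of relation variables range over all sets of names.

We have $\pi_R(n)=\pi_{R'}(n')$ iff some relation containing $(n,n')$ is a bisimulation between the converses of $R$ and $R'$. This too is expressible. Finally, $\pi_R(n)\in\pi_{R'}(n')$ iff $\pi_R(n)=\pi_{R'}(m)$ for some $m$ with $R'(m,n')$.
\end{proof}

We may therefore use variables for arbitrary sets, and formulas of set theory, inside path logic. In the next theorem, a $P$-model is a model which interprets only the atoms in $P$. We regard it as a pair $(K,u)$ of a Kripke model and its root.

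\begin{theorem}\label{thm:sets}
Let $\Sigma$ be forked. From a finite set $P\subseteq\At$ and a formula $\psi(x)$ of set theory one can compute a formula $A\in\LL(\Sigma)$ such that
\[
N\models A\quad\text{iff}\quad N\sim_PM\text{ for some $P$-model $M$ with }\psi(M).
\]
Hence a class of models closed under $\sim_P$ is definable in $\LL(\Sigma)$ iff it is definable in set theory without parameters. If $\At$ is finite, $\LL(\Sigma)$ defines exactly the bisimulation-invariant classes which are so definable.
\end{theorem}

\begin{proof}
The formula $A$ will guess, for each world, a hidden code of a world of $M$, and check that the codes describe a bisimulation.

Put $\lambda_1:=\Diamond p$ and $\lambda_2:=\neg\Diamond p$. For a path $\sigma$, let $G_\sigma(n_1,n_2)$ be the formula
\[
\exists\tau\succ_a\sigma\Big(\neg\old(\tau)\wedge\bigwedge_{i=1,2}\exists\tau_i\succ_a\tau\;\exists\tau_i'\succ_a\tau_i\;\big(\lambda_i(\tau_i)\wedge\neg p(\tau'_i)\wedge\thr(\tau'_i)=n_i\big)\Big).
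\]
It defines a set of pairs of names. Suppose that this relation is well-founded, and that exactly one element $n$ of its field has no $m$ with $G_\sigma(n,m)$. Then we call $\pi_{G_\sigma}(n)$ the \emph{label} of $\sigma$. By Lemma \ref{lem:sets}, path logic can express that $\sigma$ has label $x$.

The label depends only on the end $y$ of $\sigma$. Indeed, the threads of the extensions of $\sigma$ arise from the threads of the paths of $y$ by prefixing one fixed chain. This operation is injective, so $y$ determines $G_\sigma$ up to isomorphism. We can thus speak of the label of a world.

Let $\Phi$ be a sentence of path logic which says the following. The path $\varepsilon$ has a label which satisfies $\psi$. Every path $\sigma$ with $\old(\sigma)$ has a label, which is a $P$-model $(K,u)$ such that:
\begin{enumerate}
\item $u$ and the end of $\sigma$ satisfy the same atoms of $P$;
\item for each agent $c$, the labels of the paths $\tau\succ_c\sigma$ with $\old(\tau)$ are exactly the pairs $(K,u')$ such that $u'$ is a $c$-successor of $u$ in $K$.
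\end{enumerate}
Let $B$ define $\Phi$ as in Proposition \ref{prop:paths}, and put $A:=\bw{!\old}B$.

Suppose that $N'\models\old\wedge B$ and $N'|\old\sim N$. Let $M=(K,u_0)$ be the label of the root of $N'$. Then $\psi(M)$ holds. By 1 and 2, relating each old world with label $(K,u)$ to $u$ gives a $P$-bisimulation. So $N\sim_PM$.

Conversely, let $\psi(M)$ hold for $M=(K,u_0)$, and let $S$ be a $P$-bisimulation between $N$ and $M$. Make $S$ into a model by defining the edges componentwise and taking the atoms from the first component. This model is bisimilar to $N$. Attach a $p$-leaf to each of its worlds $(x,u)$. Moreover, for all $w_1\in w_2$ in the transitive closure of $\{(K,u)\}$, give $(x,u)$ a new $a$-successor $t$ as follows:
\begin{itemize}
\item $t$ has two $a$-successors $t_1,t_2$, and all three have empty valuation;
\item each $t_i$ has an $a$-successor of type $\widehat{w_i}$;
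\item $t_1$ has one further successor, which satisfies $p$ and is its own only successor.
\end{itemize}
In the resulting model $N'$, the old worlds are exactly those of $S$. For a path $\sigma$ ending at $(x,u)$, the thread of the extension through $t$, $t_i$ and $\widehat w$ depends only on $w$, and depends on it injectively. So $G_\sigma$ is a copy of the membership relation on the transitive closure of $\{(K,u)\}$. Since $(K,u)$ is a nonempty set, it is the label of $(x,u)$. Conditions 1 and 2 hold because $S$ is a $P$-bisimulation. Hence $N'\models B$, and $N\models A$.

The remaining claims follow, since every formula of $\LL(\Sigma)$ defines a bisimulation-invariant class which is definable in set theory.
\end{proof}

\subsection{Non-axiomatizability}

The following consequence does not use the adjoints of the agent modalities.

\begin{corollary}\label{cor:nocalculus}
Let $\Sigma$ be forked.
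\begin{enumerate}
\item From a sentence $\psi$ of set theory one can compute a rooted formula $B_\psi\in\LL(\Sigma)$ such that, provably in ZFC, $B_\psi$ is valid iff $\psi$ holds.
\item For every set $D$ of formulas which is definable in set theory without parameters, there is a rooted formula $B\in\LL(\Sigma)$ which is valid iff $B\notin D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Psi$ be the sentence of path logic which translates $\psi$ by Lemma \ref{lem:sets}, and put $B_\psi:=\Solo\to\Psi^\flat$. Since $\Solo$ is satisfiable, the first claim follows from Proposition \ref{prop:paths}. For the second, the diagonal lemma gives a sentence $\psi$ which is equivalent to the statement $B_\psi\notin D$.
\end{proof}

For instance, there is a formula which is valid iff the continuum hypothesis holds. The second claim applies to the theorems of any calculus with a definable set of rules, including rules with infinitely many premises. In particular, suppose that the action symbols of the Dynamic Calculus are read as the actions of EAK. Then no definable addition of sound axioms and rules makes it complete for its full language on the final coalgebra.

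\section{Models with equivalence relations}\label{sec:S5}

Call a model or an action frame \emph{epistemic} if all its relations are equivalence relations. In the \emph{epistemic semantics}, all models are epistemic, including those quantified over in the clauses for the adjoints. By symmetry, $\bw a$ then coincides with $\fw a$. The equivalence \eqref{eq:universal} still holds.

\begin{theorem}\label{thm:S5}
The following hold in the epistemic semantics.
\begin{enumerate}
\item Every formula of $\LL(\Pub)$ is effectively equivalent to a $\mu$-formula, and validity is decidable.
\item Suppose that there are at least two agents and five atoms. There is an epistemic frame $F$ with five events such that, from each sentence $\psi$ of set theory, one can compute a formula of $\LL(\Pub\cup\{F\})$ which is valid iff $\psi$ holds.
\end{enumerate}
\end{theorem}

For a tree $T$, let $T\eqc$ be the result of replacing each relation by the equivalence relation it generates. \emph{Bisimilar trees have bisimilar closures.} Indeed, relate two nodes if the sequences of agents and bisimilarity classes leading to them from the roots are equal. This is a bisimulation for the relations and for their converses, and hence for the closures. Moreover, if $T\sim M$ and $M$ is epistemic, then $T\eqc\sim M$. This is clear for the unravelling of $M$, and so it holds in general.

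\subsection{Decidability for public announcements}

\begin{proof}[Proof of Theorem \ref{thm:S5}(1)]
For a $\mu$-formula $\varphi$, the property $T\eqc\models\varphi$ of trees $T$ is monadic second-order definable and bisimulation-invariant. By Fact \ref{fact:mso}, we can compute a $\mu$-formula $\varphi^\circ$ which defines it. Then $\varphi$ has an epistemic model iff $\varphi^\circ$ is satisfiable. It therefore suffices to give the translation.

Forward announcements are handled by relativization. Let $A$ be a $\mu$-formula, and put
\[
\varphi:=\big(A\wedge\Box^*(k\leftrightarrow\lambda)\big)^\circ\wedge\Box^*\bigwedge_c[c](\neg k\to[c]\bot).
\]
We claim that an epistemic model $M$ satisfies $\bw{!\lambda}A$ iff $M\in\Res_k(\varphi)$. Lemma \ref{lem:res} then completes the proof.

Let $N\models A\wedge\lambda$ be epistemic, with $N|\lambda\sim M$, and mark its $\lambda$-worlds with $k$. Let $T$ be the tree of those paths in $N$ which never leave an unmarked world by the agent by which they entered it. The map to endpoints is a bisimulation from $T\eqc$ to $N$, since a forbidden step can be taken from the parent instead. So $T\models k\wedge\varphi$, and $T|k$ is the unravelling of $N|\lambda$.

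Conversely, let $T\models k\wedge\varphi$ be a tree with $T|k\sim_\At M$. Then $T\eqc\models A\wedge\lambda$. Each $c$-class of $T\eqc$ is a subtree made of $c$-edges, in which every node other than the top is marked $k$ or is a leaf. If this class meets the reachable part of $T|k$, then its top lies in that part, and so do all its $k$-nodes. Hence $T\eqc|\lambda$ and $(T|k)\eqc$ have the same reachable part, which is $\At$-bisimilar to $M$.
\end{proof}

\subsection{Set theory in epistemic models}

\begin{proof}[Proof of Theorem \ref{thm:S5}(2)]
Fix distinct agents $a,b$. Reserve two atoms $r_1,r_2$, and two more which give each world a \emph{colour} in $\{0,1,2,3\}$. We use Corollary \ref{cor:nocalculus} for a single agent, the unreserved atoms, and the forked frame
\[
e\to f,\qquad e\to g,\qquad f\to f,\qquad g\to g.
\]
The formula $B_\psi$ is rooted. Its actions are public announcements and actions on this frame with designated event $e$. We simulate all such formulas in the epistemic semantics.

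\medskip\noindent\emph{Encoding models.} In an epistemic model $N$, write $x\Rightarrow y$ if $xR_ay$ and the colours of $x,y$ are $0,1$ or $2,3$, or if $xR_by$ and the colours are $1,2$ or $3,2$. Let $D(N)$ be the single-agent model with relation $\Rightarrow$ and the unreserved atoms. The box $\Box^\Rightarrow$ of this relation is statically definable. So each static formula $\lambda$ about $D(N)$ has a static translation $\lambda^\#$ about $N$.

For a single-agent tree $T$, colour the nodes by depth as $0,1,2,3,2,3,\dots$, and make $r_1,r_2$ false. Assign the edges leaving nodes of even depth to $a$, and the others to $b$. Let $\enc(T)$ be the closure of the resulting tree. Then $D(\enc(T))=T$, and bisimilar trees have bisimilar encodings.

Call $N$ \emph{pure} if its root has colour $0$ and $r:=r_1\vee r_2$ is false throughout. By \eqref{eq:universal}, purity is defined by a formula $\mathsf{Pure}$.

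\medskip\noindent\emph{Encoding actions.} Put $(!\lambda)^\#:={!\lambda^\#}$. The frame $F$ has the events $e,f_1,f_2,g_1,g_2$, with
\[
a\text{-classes }\{e,f_1,g_1\},\{f_2\},\{g_2\}\qquad\text{and}\qquad b\text{-classes }\{e\},\{f_1,f_2\},\{g_1,g_2\}.
\]
All other agents have singleton classes. For an action $\alpha$ on the three-event frame, $\alpha^\#$ is the action on $F$ with designated event $e$ in which $e,f_i,g_i$ have the translated preconditions of $e,f,g$. In addition, $e$ requires colour $0$, the events $f_1,g_1$ require colour $1$, and $f_2,g_2$ require colour $2$ or $3$.

Let $\alpha$ be an action of either kind, and let the root of $N$ have colour $0$. Then $\alpha^\#$ is executable in $N$ iff $\alpha$ is executable in $D(N)$. When the updates are defined, comparing the reachable parts gives
\begin{equation}\label{eq:commute}
D(N^{\alpha^\#})\sim D(N)^\alpha\qquad\text{and}\qquad\enc(T)^{\alpha^\#}\sim\enc(T^\alpha).
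\end{equation}

\medskip\noindent\emph{Discarding irrelevant worlds.} A pure model need not be bisimilar to an encoding. To repair this, put
\begin{gather*}
\mathsf{in}:=\fw ar_1\wedge\fw br_1,\qquad\mathsf{out}:=\fw ar_2\vee\fw br_2,\\
o:=\neg r\wedge(\mathsf{in}\vee\mathsf{out}),\qquad\chi:=\neg r\wedge\mathsf{in}\to\Box^\Rightarrow\neg\mathsf{out},\\
\mathsf{Cl}(A):=\bw{!o}\big(\neg\mathsf{out}\wedge\bw{!\chi}\top\wedge\fw{!(o\wedge\neg\mathsf{out})}A\big).
\end{gather*}
The formula $\chi$ is preserved under submodels, so $\bw{!\chi}\top$ means $\Box^*\chi$. Let $N$ be pure, and let $T$ be the unravelling of $D(N)$. We claim:
\begin{itemize}
\item[(i)] if $N\models\mathsf{Cl}(A)$, then $N''\models A$ for some $N''$ with root of colour $0$ and $D(N'')\sim D(N)$;
\item[(ii)] if $\enc(T)\models A$, then $N\models\mathsf{Cl}(A)$.
\end{itemize}
For (i), let $N'$ be the witness. Using $\chi$ and induction, every world reached from its root by $\Rightarrow$-steps inside $o$ satisfies $\mathsf{in}\wedge\neg\mathsf{out}$. So we can take $N''=N'|(o\wedge\neg\mathsf{out})$.

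For (ii), let $U$ be the tree of those paths in $N$ in which consecutive steps belong to different agents. Then $U\eqc\sim N$. The nodes reachable from the root by $\Rightarrow$ form a set $X$ which is closed under parents, and the submodel of $U\eqc$ on $X$ is $\enc(T)$. Add one new world to each $a$-class and each $b$-class, with all its other classes singletons. Give it the valuation $\{r_1\}$ if the class meets $X$, and $\{r_2\}$ otherwise. The nodes in $X$ now satisfy $\mathsf{in}\wedge\neg\mathsf{out}$. For a node outside $X$, either its $a$-class or its $b$-class in $U\eqc$ consists of itself and some of its children, and so misses $X$. Such a node therefore satisfies $\mathsf{out}\wedge\neg\mathsf{in}$. Thus $o$ defines $U$, the formula $o\wedge\neg\mathsf{out}$ defines $X$, and $\chi$ holds everywhere. This proves (ii).

\medskip\noindent\emph{The translation.} Extend $\#$ through the Boolean connectives, and put
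\[
(\fw\alpha A)^\#:=\fw{\alpha^\#}A^\#,\qquad(\bw\alpha A)^\#:=\mathsf{Cl}\big(\bw{\alpha^\#}(\mathsf{Pure}\wedge A^\#)\big).
\]
By induction, a pure model $N$ satisfies $A^\#$ iff $D(N)\models A$. Only the case of $\bw\alpha A$ needs comment. From left to right, (i) and the first half of \eqref{eq:commute} give a pure model $L$ with $D(L)\models A$ and $D(L)^\alpha\sim D(N)$. From right to left, take a tree $T_0\models A$ with $T_0^\alpha\sim D(N)$. Then $\enc(T_0)$ is pure and satisfies $A^\#$. By the second half of \eqref{eq:commute}, its update is bisimilar to $\enc(T)$, and (ii) applies.

Every tree is of the form $D(N)$ for a pure $N$. So $\mathsf{Pure}\to B_\psi^\#$ is valid in the epistemic semantics iff $B_\psi$ is valid, that is, iff $\psi$ holds.
\end{proof}

\section{Conclusions and further directions}\label{sec:concl}

The conservativity theorem of \cite{Multi} shows that the adjoints are harmless as auxiliary symbols in proofs about EAK. Their own logic on the final coalgebra is very much stronger than EAK. A sound and complete definable calculus for it exists exactly when the actions have no forks, and in that case the calculus must account for the whole $\mu$-calculus.

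\paragraph{Earlier approaches.}
The treatment of epistemic actions on the final coalgebra goes back to Baltag \cite{Baltag}, and the semantics of the adjoints studied here is that of \cite{GAV,Multi}. Converse operators have also been considered in other settings. Balbiani, van Ditmarsch and Herzig \cite{BDH} axiomatize a single-agent logic with converse announcements. Haney \cite{Haney} interprets reverse announcements by a specific model expansion. Aucher and Herzig \cite{AH} use converse events inside a given model. To our knowledge, neither the expressive power nor the decision problem of the adjoints on the final coalgebra had been determined.

\paragraph{Sources of the methods.}
Defining fixed points by bisimulation quantifiers, and eliminating such quantifiers by means of automata, are ideas from the work of D'Agostino and Hollenberg \cite{DH}. Proposition \ref{prop:mu} and Lemma \ref{lem:res} adapt them. That copying destroys regularity is familiar from tree homomorphisms \cite{TATA}, and forks play the part of copying here. Lemma \ref{lem:sets} is the usual coding of sets by well-founded graphs. The strength gained by quantifying over ever larger domains is known from V\"a\"an\"anen's sort logic \cite{Vaananen}. What we have added is that the adjoints provide all these devices, together with a way of connecting the coded sets to the model itself.

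\paragraph{Unspecified actions.}
In our results, each action symbol denotes a given action. The symbols of the Dynamic Calculus can also be read as variables. We do not know whether the formulas which are valid under every interpretation of these variables are recursively enumerable.

\paragraph{Other signatures.}
Theorem \ref{thm:S5} treats two signatures of epistemic frames, and does not classify all of them. The two-event frame of suspected announcements is the first open case in the epistemic semantics. Non-serial frames are also not covered, since their forks may compare worlds only to a bounded depth.

\paragraph{A calculus for the fork-free case.}
Theorem \ref{thm:mu} yields a decision procedure, but no natural rules. It would be interesting to find an analytic calculus for public announcements with adjoints. It would be a calculus for the $\mu$-calculus in a language without binders.

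\section{Appendix}

This section contains two complements to the main theorems.

\subsection{A lower bound for public announcements}

\begin{proposition}
Over arbitrary models, validity for $\LL(\Pub)$ is not decidable in elementary time.
\end{proposition}

\begin{proof}
Satisfiability of monadic second-order sentences over finite nonempty linear orders is not elementary \cite{Stockmeyer}. We may use set variables only, with two kinds of atomic formula: $X\subseteq Y$, and ``some position in $X$ is immediately followed by one in $Y$''. Treat the variables as marks, and translate these formulas by $\Box^*(X\to Y)$ and $\Diamond^*(X\wedge\Diamond Y)$. Put
\[
\mathsf{All}\,\varphi:=\forall k\,\big(k\wedge\Box^*(k\wedge\Diamond\top\to\Diamond k)\to\fw{!k}\varphi\big),
\qquad(\exists X\,\Phi)':=\exists X\,\mathsf{All}\,\Phi'.
\]
In a tree, $\mathsf{All}$ ranges over nonempty unions of maximal paths, up to bisimilarity.

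Suppose that all maximal paths of a tree spell the same finite word $w$ over the free variables of $\Phi$. By induction, the tree satisfies $\Phi'$ iff $w\models\Phi$. In the quantifier case, one direction places $X$ according to depth, and the other lets $k$ mark a single maximal path. It follows that a sentence $\Phi$ is satisfiable iff $(\mu q.\Box q)\wedge\mathsf{All}\,\Phi'$ is.

This is a marked formula of size $n$ polynomial in that of $\Phi$. Each step in the proof of Theorem \ref{thm:meta} multiplies the size of the interpretation by $O(n)$. So the reduction to $\LL(\Pub)$ takes exponential time.
\end{proof}

\subsection{Finite models}

The failure of axiomatizability does not come from the size of the final coalgebra.

\begin{proposition}
Suppose that all models, including those in the clauses for the adjoints, are required to be finite. Then Theorem \ref{thm:sets} and Corollary \ref{cor:nocalculus}(1) hold with $\psi$ evaluated in the hereditarily finite sets, for finite $\At$. In particular, for a forked signature, truth in arithmetic reduces to validity.
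\end{proposition}

\begin{proof}
Call a marked tree \emph{small} if it is bisimilar to a finite model. The witnesses built in Sections \ref{sec:marks} and \ref{sec:sets} are small whenever the given models are. They arise by forming products of models, by adding finitely many types of subtree, by restricting to a static formula, and by placing marks. The marks are placed on finitely many nodes, or according to a $\mu$-formula, or according to types and depth up to a fixed bound, or on all nodes below those already marked. Each of these operations preserves smallness.

In path logic, names now range over small types. Relation variables range over finite relations, since these are exactly the relations represented in small trees. The codes of Lemma \ref{lem:sets} then denote exactly the hereditarily finite sets. The labels in the proof of Theorem \ref{thm:sets} are hereditarily finite, so the model $N'$ built there is finite. With these changes the proofs are the same.
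\end{proof}

\end{document}
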